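\documentclass[11pt]{article}
\usepackage{typearea}\typearea{12}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathfrak{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\Aloc}{\calA_{\rm loc}}
\newcommand{\AR}{\calA_{\rm R}}
\newcommand{\mrx}{\mathrm{x}}
\newcommand{\mry}{\mathrm{y}}
\newcommand{\mrz}{\mathrm{z}}
\newcommand{\Sz}{S^{\mrz}}
\newcommand{\IndT}{\operatorname{Ind}_{\rm T}}
\newcommand{\IndO}{\operatorname{Ind}_{\rm O}}
\newcommand{\one}{\hat{1}}
\newcommand{\slim}{\operatorname*{s-lim}}
\newcommand{\Gsym}{\mathrm{U}(1)\rtimes\bbZ_2}
\newcommand{\qedm}{\rule{1.5mm}{3mm}}

\begin{document}

\noindent
{\Large\bf
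A short proof of the equivalence of topological indices for
$\Gsym$-symmetric quantum spin chains}

\begin{quotation}
\small\noindent
A symmetric locally-unique gapped ground state of an integer-spin
chain with $\Gsym$ symmetry carries two signs, the Ogata index and
the twist index.
Tasaki recently proved that they agree by constructing half-chain
rotations as strong limits with controlled phases.
We give a proof that needs no such construction.
We twist the ground state slowly through the angle $\pi$, rather than
$2\pi$, and measure its spin-flip parity.
The expected parity is exactly the Ogata index times the expectation
of the full twist, and the Lieb--Schultz--Mattis estimate shows that
it is close to one.
This yields the whole theorem, including the strong convergence of the
twist operators and the $O(1/N)$ error bound, with a smaller constant.
\end{quotation}

\setcounter{tocdepth}{2}
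\tableofcontents
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}\label{S:introduction}
The gapped phase of integer-spin antiferromagnets predicted by Haldane
\cite{Haldane1983}, and realized exactly in the models of Affleck,
Kennedy, Lieb, and Tasaki \cite{AKLT1988}, is for odd spin the basic
example of a symmetry-protected topological phase \cite{GuWen2009}.
For matrix product states, such a phase is recognized by the
projective action of the symmetry on the bond space
\cite{Pollmann2010}.

Two indices are available for general gapped ground states.
Ogata's index \cite{Ogata2020,Ogata2021} rests on the split property
established by Matsui \cite{Matsui2013}.
In our setting it records whether the unitaries that rotate a half
chain by $\pi$ about two orthogonal axes commute or anticommute.
Tasaki's index \cite{Tasaki2018}, anticipated by Nakamura and Todo
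\cite{NakamuraTodo2002}, is the limiting expectation of the slow
$2\pi$ twist of Lieb, Schultz, and Mattis
\cite{LSM1961,AffleckLieb1986}.

The equality of the two indices was proved by Tasaki in
\cite{Tasaki2026}, which contains the only earlier proof for general
gapped ground states that we know of.
That proof starts from regularized half-chain charges like those of
Bachmann and Nachtergaele \cite{BachmannNachtergaele2014}.
A fluctuation bound and a cancellation between two cutoffs give a
Cauchy estimate, from which a one-parameter group of half-chain
rotations is built as a strong limit.
The index is read off from the value of this group at $2\pi$, so the
phases of the approximating unitaries have to be controlled.

In this paper we show that an estimate on absolute values is enough.
Let $\Omega$ be the ground-state vector, $X$ the spin flip of the
whole chain, and $T_N$ the $2\pi$ twist over $N$ sites.
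Let $\Psi$ be obtained from $\Omega$ by a \emph{half twist}, whose
angle rises from $0$ to $\pi$ over the same sites and then stays at
$\pi$.
The definition of the Ogata index $\IndO$ gives
\begin{equation}
 \langle\Psi,X\Psi\rangle=\IndO\cdot\langle\Omega,T_N\Omega\rangle.
 \label{e:idea}
\end{equation}
Because of the gap, $\Psi$ is nearly parallel to $\Omega$.
Since $X\Omega=\Omega$, the left-hand side is nearly one, whatever the
phase of $\Psi$ may be, and the theorem follows.
Section~\ref{S:setting} contains the definitions and the statement,
Section~\ref{S:proof} the proof, and Section~\ref{S:discussion} a
comparison with \cite{Tasaki2026}.

\medskip\noindent
{\em Remark:}\/
The physical idea behind \eqref{e:idea}, that a $\pi$ flux in the
Haldane phase carries a discrete charge, is well known.
It underlies the use of twisted boundary conditions by Kitazawa
\cite{Kitazawa1997} and the selection rule for string order of
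Pollmann and Turner \cite{PollmannTurner2012}.
The device of halving a twist and applying a symmetry that reverses it
appears in the work of Yao, Li, and Song \cite[Theorem~3]{YaoLiSong}.
They treat twists without winding on a finite ring, and their symmetry
is a translation.

\section{Setting and main result}\label{S:setting}
\subsection{The spin chain and its ground state}
The setting is that of \cite{Tasaki2026}.
Each site $j\in\bbZ$ carries spin operators
$S^{\mrx}_j,S^{\mry}_j,\Sz_j$ with a fixed integer spin $S\ge1$, so
that $\|\Sz_j\|=S$ and $e^{2\pi i\Sz_j}=\one$.
We write $\Aloc$ for the algebra of finitely supported operators,
$\calA$ for its norm closure, and $\AR$ for the closed subalgebra
generated by the sites $j\ge0$.
The automorphism $\beta_{\mrz,\theta}$ of $\calA$ is conjugation by
$e^{-i\theta\Sz_j}$ at every site, and the spin flip $\beta_{\mrx}$ is
conjugation by $e^{-i\pi S^{\mrx}_j}$ at every site.
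Thus $\beta_{\mrx}(\Sz_j)=-\Sz_j$, and $\beta_{\mrx}$ and
$\beta_{\mrz}:=\beta_{\mrz,\pi}$ are commuting involutions.

The Hamiltonian is a formal sum $H=\sum_{j\in\bbZ}h_j$, where $h_j$ is
self-adjoint, is supported in $[j-r,j+r]$, and satisfies
\begin{equation}
 \|h_j\|\le J,\qquad
 \Bigl[h_j,\sum_{|m|\le r}\Sz_{j+m}\Bigr]=0,\qquad
 \beta_{\mrx}(h_j)=h_j.
 \label{e:H}
\end{equation}
The constants $r$ and $J$ do not depend on $j$, but the terms $h_j$
need not be translates of one another.

\begin{assumption}\label{A:state}
The state $\omega$ on $\calA$ is invariant under $\beta_{\mrx}$ and
all $\beta_{\mrz,\theta}$, and is a locally-unique gapped ground state
of $H$. The latter means that, for some $\gamma>0$,
\begin{equation}
 \omega(A^*[H,A])\ge\gamma\{\omega(A^*A)-|\omega(A)|^2\},
 \qquad A\in\Aloc.
 \label{e:gap}
\end{equation}
\end{assumption}

\subsection{The Ogata index and the twist index}\label{S:indices}
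Denote the GNS triple of $\omega$ by $(\calH,\pi,\Omega)$.
The definition of the Ogata index rests on two known facts, and these
are the only results on spin chains that we quote.
First, a locally-unique gapped ground state is pure and split; see
\cite{Matsui2013} and \cite[Theorem~2.4]{TasakiLSMReview}.
In particular,
\begin{equation}
 \pi(\Aloc)'=\bbC\one,
 \label{e:irreducible}
\end{equation}
where the prime denotes the commutant.
Second, for a pure split state invariant under $\beta_{\mrx}$ and
$\beta_{\mrz}$, there are unitaries
$u_{\mrx},u_{\mrz}\in\pi(\AR)''$, unique up to phase, with
\begin{equation}
 u_g\pi(A)u_g^*=\pi(\beta_g(A)),\qquad A\in\AR,\quad g=\mrx,\mrz;
 \label{e:implementer}
\end{equation}
see \cite{Ogata2020,Ogata2021}.
Being in $\pi(\AR)''$, they commute with all operators on the sites
$j<0$.
By \eqref{e:irreducible}, their squares and their group commutator are
scalars. Hence
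\begin{equation}
 u_{\mrz}u_{\mrx}=\IndO(\omega)\,u_{\mrx}u_{\mrz},\qquad
 \IndO(\omega)\in\{-1,1\},
 \label{e:IndO}
\end{equation}
which defines the \emph{Ogata index}.

The \emph{twist index} is
\begin{equation}
 \IndT(\omega)=\lim_{N\uparrow\infty}\omega(T_N),\qquad
 T_N=\exp\biggl[-\frac{2\pi i}{N}\sum_{j=0}^{N}j\Sz_j\biggr].
 \label{e:IndT}
\end{equation}
The existence of this limit is part of what we prove.

\subsection{Equivalence}
We prove Theorem~2.2 of \cite{Tasaki2026} together with the error
bound that accompanies it.

\begin{theorem}\label{T:main}
Under \eqref{e:H} and Assumption~\ref{A:state},
\begin{equation}
 \IndT(\omega)=\IndO(\omega),\qquad
 \slim_{N\uparrow\infty}\pi(T_N)=\IndO(\omega)\one.
 \label{e:equivalence}
\end{equation}
Moreover, for every $N\ge1$,
\begin{equation}
 0\le1-\IndO(\omega)\,\omega(T_N)\le2\varepsilon_N,\qquad
 \varepsilon_N:=\frac{4\pi^2JS^2r^2(r+1)^2}{\gamma N}.
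 \label{e:error}
\end{equation}
\end{theorem}

The bound in \cite{Tasaki2026} is \eqref{e:error} with $2r+1$ in place
of $r+1$.

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}
We write $A$ for $\pi(A)$ and $\sigma$ for $\IndO(\omega)$.
The length $N$ is fixed until the last paragraph.

\subsection{A variational estimate}\label{S:variational}
For an integer $M\ge2N$, define the local unitary
\begin{equation}
 U_M=\exp\Bigl[-i\sum_j\theta_j\Sz_j\Bigr],\qquad
 \theta_j=\frac{\pi}{N}\max\bigl\{0,\min\{j,N,M-j\}\bigr\}.
 \label{e:UM}
\end{equation}
The angle rises from $0$ to $\pi$ on $[0,N]$, stays at $\pi$, and
returns to $0$ on $[M-N,M]$.
We apply to it the usual Lieb--Schultz--Mattis argument, in which the
energies of a twist and its inverse are added; compare
\cite[Lemma~3.1]{TasakiLSMReview}.

\begin{lemma}\label{L:LSM}
For all $M\ge2N$, one has $|\omega(U_M)|^2\ge1-\varepsilon_N$.
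\end{lemma}

\noindent{\em Proof:}\/
Write $U=U_M$. The sum of \eqref{e:gap} for $A=U$ and for $A=U^*$ is
\begin{equation}
 2\gamma\{1-|\omega(U)|^2\}\le\sum_j\omega(U^*h_jU+Uh_jU^*-2h_j).
 \label{e:LSM}
\end{equation}
By \eqref{e:H}, $h_j$ commutes with a uniform rotation of $[j-r,j+r]$
by $\theta_j$. In the $j$th term we may therefore replace $U$ by
$R_j=\exp[-i\sum_{|m|\le r}(\theta_{j+m}-\theta_j)\Sz_{j+m}]$.
The operator in that term then equals $[R_j^*-\one,[h_j,R_j-\one]]$.
Its norm is at most $4Jb_j^2$, because
\[
 \|R_j-\one\|\le b_j:=S\sum_{|m|\le r}|\theta_{j+m}-\theta_j|.
\]
The profile has slope at most $\pi/N$ and total variation $2\pi$, and
$\sum_{|m|\le r}|m|=r(r+1)$.
Thus $b_j\le\pi Sr(r+1)/N$ and $\sum_jb_j\le2\pi Sr(r+1)$.
The right-hand side of \eqref{e:LSM} is therefore at most
$4J(\max_jb_j)\sum_jb_j\le2\gamma\varepsilon_N$.\hfill\qedm

\subsection{The half twist}\label{S:half}
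Define the half twist $V$ by
\begin{equation}
 V=u_{\mrz}W,\qquad
 W=\exp\biggl[i\pi\sum_{j=0}^{N}\Bigl(1-\frac jN\Bigr)\Sz_j\biggr].
 \label{e:V}
\end{equation}
Conjugation by $V$ rotates the spin at $j$ by the angle $0$ for $j<0$,
by $\pi j/N$ for $0\le j\le N$, and by $\pi$ for $j>N$.
On the sites $j\le M-N$ these are the angles of $U_M$.
Hence any given local operator commutes with $V^*U_M$ for all large
$M$.

The unit ball of operators on the separable space $\calH$ is weakly
sequentially compact, so $V^*U_M$ converges weakly along a subsequence.
The limit commutes with $\Aloc$, and by \eqref{e:irreducible} it is a
scalar $c$ with $|c|\le1$.
Along this subsequence,
$\omega(U_M)=\langle V^*\Omega,V^*U_M\Omega\rangle
\to c\,\langle\Omega,V\Omega\rangle$.
Lemma~\ref{L:LSM} now gives
\begin{equation}
 |\langle\Omega,V\Omega\rangle|^2\ge1-\varepsilon_N.
 \label{e:overlap}
\end{equation}

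\subsection{Identification of the sign}\label{S:sign}
Since $\omega$ is invariant under $\beta_{\mrx}$, the formula
$XA\Omega=\beta_{\mrx}(A)\Omega$ defines a unitary $X$ with
$X^2=\one$, $X\Omega=\Omega$, and $XAX=\beta_{\mrx}(A)$.
By \eqref{e:implementer}, conjugation by $X$ agrees with conjugation
by $u_{\mrx}$ on $\AR$, and hence on $\AR''$.
Thus $Xu_{\mrz}X=\sigma u_{\mrz}$ by \eqref{e:IndO}.
We also have $XWX=W^*$, and $W^2=T_N$ because $e^{2\pi i\Sz_j}=\one$.
Therefore
\begin{equation}
 V^*XV=\sigma W^*XW=\sigma XT_N.
 \label{e:identity}
\end{equation}
The range of the projection $(\one+X)/2$ contains $\Omega$, so
$\one\ge X\ge2|\Omega\rangle\langle\Omega|-\one$.
Taking the expectation of \eqref{e:identity} in $\Omega$ and using
\eqref{e:overlap}, we get
\begin{equation}
 1\ge\sigma\,\omega(T_N)=\langle V\Omega,XV\Omega\rangle
 \ge2|\langle\Omega,V\Omega\rangle|^2-1\ge1-2\varepsilon_N.
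\end{equation}
This is \eqref{e:error}, and it shows that the limit \eqref{e:IndT}
exists and equals $\sigma$.

Finally, let $N\uparrow\infty$. Then
$\|(T_N-\sigma)\Omega\|^2=2-2\sigma\,\omega(T_N)\to0$.
For local $A$ we have $\|[T_N,A]\|\to0$, since the twist angles on the
support of $A$ tend to zero. Hence
\[
 (T_N-\sigma)A\Omega=A(T_N-\sigma)\Omega+[T_N,A]\Omega\to0.
\]
The vectors $A\Omega$ are dense and $\|T_N\|=1$, so $T_N\to\sigma\one$
strongly.\hfill\qedm

\section{Discussion}\label{S:discussion}
Both this proof and that of \cite{Tasaki2026} use the gap through a
double commutator. They differ in what must be extracted from it.
In \cite{Tasaki2026} the regularized rotations must converge, phases
included.
This calls for a bound on uncentered charge fluctuations, the
cancellation between two cutoffs, the Cauchy estimate, the convergence
of the rotations and of their adjoints, and a passage to the limit in
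a group commutator.
None of these steps occurs here.
The quantity $\langle V\Omega,XV\Omega\rangle$ does not see the phase
of $V$, so the classical bound on the modulus of a twist expectation
suffices.
Irreducibility carries that bound over to $V$, and the scalar $c$
never has to be determined.
The longer argument does produce something that ours does not, namely
the group of half-chain rotations through all angles, but the theorem
does not require it.

We took $u_{\mrz}$ from the definition of the Ogata index, whereas
\cite{Tasaki2026} constructs it anew.
This does not shift work onto the split property, since the argument
of Section~\ref{S:half} also yields $u_{\mrz}$.
Indeed, fix $N$ with $\varepsilon_N<1$, let $\alpha$ be the
automorphism of $\calA$ given by the half-twist angles, and let $G$ be
a weak limit point of $U_M$.
Then $G\in\AR''$, $GA=\alpha(A)G$ for $A\in\Aloc$, and $G\ne0$ by
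Lemma~\ref{L:LSM}.
By \eqref{e:irreducible}, $G^*G$ and $GG^*$ are scalars, so
$GW^*/\|G\|$ is a unitary with the properties required of $u_{\mrz}$.

The integrality of $S$ enters Section~\ref{S:proof} only through the
relation $W^2=T_N$.
For half-odd-integer $S$ the same proof therefore gives
$W^2=(-1)^{N+1}T_N\to\IndO(\omega)\one$ strongly.
An extension to such spins is announced in
\cite[Section~4]{Tasaki2026}.

\section*{History of the argument and use of AI}
\addcontentsline{toc}{section}{History of the argument and use of AI}
The theorem and the choice of a twist that starts at the cut are due
to Tasaki \cite{Tasaki2026}, who credits Ogata with an earlier
convergence result and ChatGPT with developing his proof.
The unitary $W$ is his $W_N(-\pi)$.
His commutator identity already uses the facts that $W$ squares to the
twist and is inverted by the spin flip, and \eqref{e:identity} is a
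variant of that identity.
The new step is to multiply $W$ by $u_{\mrz}$, which removes its jump
at the cut, and to measure the global spin flip in the resulting
state at fixed $N$.
The present proof and text were produced by an AI model (Claude,
Anthropic).

\end{document}
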